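\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newtheorem{result}{Result}

\title{The renormalization group of matrix models\\
in two-dimensional quantum gravity to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planar renormalization group of Br\'ezin and Zinn-Justin without
truncating it. All the $\beta$ functions of the one-matrix model, multi-trace
ones included, are coefficients of a single residue, and we integrate the flow
exactly for pure gravity. We then treat quartic multi-matrix models with
positive weights, at any central charge. We prove that the critical model does
not flow to a non-trivial fixed point: every coupling built from even traces
tends to zero. Beyond the critical point the flow stops when the fraction of
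remaining rows is of order $|g-g_c|^{1/2}$, whatever the matter content. The
string susceptibility $\gamma_0$ is still determined by the flow, through the
rate at which the multi-trace couplings vanish.
\end{abstract}

\section{Introduction}

Br\'ezin and Zinn-Justin \cite{BZ} proposed to study the scaling limit of a
matrix model by integrating out rows and columns and rescaling the matrix that
is left. Their aim was a method for central charge $c>1$, where the models can
be written down \cite{BH} but have not been solved.

If the planar free energy has a singularity $|g-g_c|^{2-\gamma_0}$, the double
scaling limit keeps $(g-g_c)N^{2/\gamma_1}$ fixed, with $\gamma_1=2-\gamma_0$.
The conjecture of \cite{BZ} is that the critical model flows to a non-trivial
fixed point whose relevant eigenvalue is $2/\gamma_1$. Let $n$ be the current
size of the matrix and $r=n/N$. A nearly critical model should then leave the
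fixed point at
\begin{equation}
r_*\sim|g-g_c|^{\gamma_1/2}.\label{conj}
\end{equation}
For the quartic model of pure gravity, $g_c=-1/12$ and $\gamma_1=5/2$. The lowest
order gives a fixed point at $g_4^*=-1/6$. Ayala \cite{Ayala} computed the next
order, with three couplings $g_4,g_6,g_{22}$. He found $g_4^*=-0.101$ with
eigenvalue $1.217$, and expected higher orders to improve on this.

Later work mostly changed the transformation. Higuchi, Itoi, Nishigaki and Sakai
\cite{HINS} reported that simple truncations do not improve with the order.
They removed the induced couplings with the loop equations and obtained a
nonlinear equation for the free energy, which gives the exact exponents of the
solvable models. Bonnet and David \cite{BD} used the loop equations to build
accurate approximate flows with branching interactions. Zinn-Justin \cite{ZJ}
studied single-trace approximations. Functional renormalization with a smooth
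cutoff also finds interacting fixed points in truncations \cite{EK,LO}.
The original transformation has been solved for the vector model \cite{HIS,BD}.
There the critical trajectory tends to a non-analytic potential which is
Gaussian near the origin \cite[App.~A]{BD}. This is the closest precedent for
what follows. We know of no solution for a matrix model, where infinitely many
different traces are generated.

Here we give that solution for the one-matrix model, and we decide the conjecture
for the original transformation in a class of models of arbitrary $c$. It is
false: the critical model flows to the Gaussian point, and the exponent in
(\ref{conj}) is $1/2$. The relation that does give $\gamma_0$ is
eq.~(\ref{gamma}) below.

In Sect.~2 we derive the $\beta$ functions to all orders and integrate them for
$c=0$. Sect.~3 develops the estimates for general $c$, and Sect.~4 draws their
consequences. Sect.~5 contains the conclusions.

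\section{All orders}

Let $\phi$ be a hermitian $n\times n$ matrix. The effective action is defined by
\begin{equation}
e^{-S_n(\phi)}=\int d\Phi'\;e^{-S_N(\phi\oplus0+\Phi')},\label{def}
\end{equation}
where $\Phi'$ is hermitian of size $N$ and its upper $n\times n$ block vanishes.
The Gaussian integral is normalized to one. We write
\[
S_n=N^2F(r,T)+O(1),\qquad T_k=\frac1N\tr\phi^k,\qquad T_0=r,\qquad
F=\tfrac12T_2+O(g).
\]
In this section we work with power series in the bare couplings, denoted
collectively by $g$. Each order of $F$ is a polynomial in $r$ and the $T_k$.

\subsection*{The $\beta$ functions}

Border $\phi$ with a column $v$, the row $v^*$ and a diagonal entry $\alpha$.
This multiplies $\det(\lambda-\phi)$ by
\[
\Delta(\lambda)=\lambda-\alpha-\sum_{j\ge0}\sigma_j\lambda^{-j-1},\qquad
\sigma_j=v^*\phi^jv .
\]
Hence $\tr\phi^k$ increases by $-k\Res\lambda^{k-1}\log(\Delta/\lambda)$, where
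$\Res$ is the coefficient of $\lambda^{-1}$. Put $p_k=\partial F/\partial T_k$ and
\begin{equation}
Q=\sum_{k\ge1}k\,p_k\lambda^{k-1},\qquad
W=\sum_{k\ge0}T_k\lambda^{-k-1},\qquad Y=Q-W.\label{Y}
\end{equation}
The action increases by $-N\Res Q\log(\Delta/\lambda)+O(1)$. All our series
have, at each order in $g$, finitely many positive powers of $\lambda$. Since
$Y/\lambda=1+O(1/\lambda)+O(g)$, its logarithm is a series of the same kind.

Impose the definition of the $\sigma_j$ with multipliers $X_j$, and let
$X=\sum_{j\ge0}X_j\lambda^j$. The integral over $v$ is then Gaussian and adds
$\tr\log X(\phi)=N\Res W\log X$ to the action. At large $N$ the integrals that
remain are given by their saddle point. So $-\partial_rF$ equals the stationary
value $H$ of
\begin{equation}
\Res\big[-Q\log(\Delta/\lambda)+X\Delta+W\log X\big].\label{saddle}
\end{equation}
Varying $\alpha$ and the $\sigma_j$ gives $X-Q/\Delta=O(\lambda^{-2})$, so
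$X\Delta-Q$ has only negative powers. Varying $X$ shows that $\Delta+W/X$, and
therefore $X\Delta+W$, has no negative powers. Together these say
\[
X\Delta=Y .
\]
Thus $\log X$ and $\log(\Delta/\lambda)$ are the non-negative and the negative
parts of $\log(Y/\lambda)$. In (\ref{saddle}) we now use $\Res X\Delta=-r$ and
$\Res Q\log X=\Res W\log(\Delta/\lambda)=0$. This gives our first result.

\begin{result}
To all orders in all couplings, the planar flow is
\begin{equation}
\partial_rF+H=0,\qquad H=-r-\Res\,Y\log(Y/\lambda).\label{HJ}
\end{equation}
\end{result}

To read off the $\beta$ functions, rescale $\phi$ so that
\[
S_n=n^2s,\qquad
s=\tfrac12t_2+\tfrac14g_4t_4+\tfrac16g_6t_6+\tfrac14g_{22}t_2^2+\cdots,\qquad
t_k=\tfrac1n\tr\phi^k .
\]
Restarting the flow at size $n$, we get for $\tau=-\log r$
\begin{equation}
\partial_\tau s=2s-\sum_k\Big[1+k\big(\tfrac12+H_2\big)\Big]
t_k\frac{\partial s}{\partial t_k}+H .\label{beta}
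\end{equation}
Here $H$ is evaluated at $r=1$, $T=t$, $F=s$, and $H_k$ is its coefficient of
$t_k$. The rescaling term keeps the coefficient of $t_2$ fixed.

In an even action the odd traces occur at least in pairs. The terms with no odd
trace therefore obey a closed system. We call it the \emph{even sector}; it is
the one studied in \cite{Ayala}. With $u=\lambda^2$, write $Y/\lambda=1+f-h$, where
$1+f=Q/\lambda$ and $h=u^{-1}+t_2u^{-2}+t_4u^{-3}+\cdots$. Then
\begin{equation}
H=[u^{-1}]\bigg\{-f\log(1-h)+
\sum_{j\ge2}\frac{(-1)^{j-1}}{j(j-1)}\,\frac{f^j}{(1-h)^{j-1}}\bigg\},
\label{orders}
\end{equation}
and the $j$th term is the $j$th order of perturbation theory. For example,
$f=g_{22}t_2+g_4u+g_6u^2$ gives
\begin{align*}
H_2&=g_4+g_6+g_{22}-g_4^2-3g_4g_6-2g_6^2-(g_4+g_6)g_{22}+\cdots,\\
H_4&=g_6-\tfrac12(g_4^2+4g_4g_6+3g_6^2)
 +g_4^3+6g_4^2g_6+10g_4g_6^2+5g_6^3+\cdots,
\end{align*}
and $\beta_4=-g_4-4g_4H_2+4H_4$ is the polynomial of \cite{Ayala}. His $\beta_6$
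and $\beta_{22}$ follow in the same way, coefficient by coefficient.

\subsection*{The exact trajectory for $c=0$}

Eq.~(\ref{HJ}) is a Hamilton--Jacobi equation. Call $\rho$ the time along a
characteristic, so that $T_0=\rho$, and let $\log(Y/\lambda)=\sum L_k\lambda^k$.
Hamilton's equations are
\[
\dot T_k=\frac{\partial H}{\partial p_k}=-kL_{-k},\qquad
\dot p_k=-\frac{\partial H}{\partial T_k}=-L_k\qquad(k\ge1).
\]
Together with $\dot T_0=1$ they are the coefficients of one equation,
\begin{equation}
\partial_\rho Y+Y^{-1}\partial_\lambda Y=0.\label{burgers}
\end{equation}
Equations of this Burgers type are familiar from the Itzykson--Zuber integral
\cite{Mat} and from the spectra of minors \cite{ST}. A Hamilton--Jacobi form of
a different planar flow, that of Polchinski, was found in \cite{BGI}.

A solution of (\ref{burgers}) with $Q=\lambda+O(g)$ that satisfies
$p_k=\partial F/\partial T_k$ at $\rho=1$ satisfies it for all $\rho$. To see
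this, let $d_k$ be the difference of the two sides, and take the lowest order in
$g$ at which some $d_k$ is not zero. The second derivatives of $F$ are $O(g)$, so
at that order $\dot d_k=-[\lambda^k]\sum_jjd_j\lambda^{j-1}/Y$. This involves only
$j\ge k+2$. The non-zero $d_k$ of highest index is then constant, which
contradicts $d_k(1)=0$.

Take the bare action $F(1,T)=T_2/2+gT_4/4$ and fix $r$. Define $A$ and $q$, equal
to $1-r$ and $r$ at $g=0$, by
\begin{equation}
A(1+3gA+2gq)=1-r,\qquad q(1+4gA+gq)=r,\label{Aq}
\end{equation}
and put $b=1+3gA+gq$, $B=b+gA$, $e=1+4gA$. Define $Y$ parametrically by
\begin{equation}
Y=\frac{(z^2-q)(b+gz^2)}{z},\qquad
\lambda=z+\frac{Az}{z^2-q}-\frac{1-\rho}{Y},\label{curve}
\end{equation}
expanded in powers of $g$ and $1/z$. At fixed $z$ we have $\dot Y=0$ and
$\dot\lambda=1/Y$, so (\ref{burgers}) holds. At $\rho=1$ we have
$\lambda=z+A/z+O(z^{-3})$. Hence $Y=\lambda+g\lambda^3+O(1/\lambda)$, which is the
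correct initial condition. At $\rho=r$, eqs.~(\ref{Aq}) give
\begin{equation}
\lambda=z\,\frac{B+gz^2}{b+gz^2},\qquad
Y+\frac r\lambda=z\,\frac{(b+gz^2)(e+gz^2)}{B+gz^2}.\label{single}
\end{equation}
Both right-hand sides contain only positive powers of $z$. So $T_0=r$ and $T_k=0$
for $k\ge1$: this characteristic ends at $\phi=0$. The second expression in
(\ref{single}) is therefore $Q$ at $T=0$, the derivative of the single-trace
effective potential.

The double-trace terms follow by linearizing. A variation obeys
$\partial_\rho\delta Y+\partial_\lambda(\delta Y/Y)=0$, which says that the form
$\delta Y\,d\lambda$, written in terms of $z$, does not depend on $\rho$. With
$\lambda(z)$ as in (\ref{single}), choose this form to be
$k^{-1}d[\lambda^{-k}]_{<0}$, where the subscript selects powers of $z$. At
$\rho=1$ it leaves $Q$ unchanged, as it must. At $\rho=r$ it varies $T_k$ by one
unit and no other trace. Hence, up to a constant,
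\begin{equation}
\sum_j\frac{\partial^2F}{\partial T_j\partial T_k}(r,0)\,\lambda^j
=-\frac1k\,[\lambda^{-k}]_{>0}.\label{double}
\end{equation}
We expand (\ref{single}) and (\ref{double}), call $Z$ the coefficient of $T_2/2$,
and rescale $\phi$ by $\sqrt{r/Z}$. This gives our second result.

\begin{result}
For the quartic model, all single-trace and double-trace running couplings are
rational functions of $g,A,q$, given by (\ref{single}) and (\ref{double}). In
particular
\begin{equation}
Z=\frac{b^2e}{B^2},\qquad
g_4(r)=\frac{rg}{e^2}\Big(1+\frac{2gAe}{bB}\Big),\qquad
g_{22}(r)=\frac{r^2g^3A\,(2B-3gA)}{(bBe)^2}.\label{run}
\end{equation}
\end{result}

Differentiating at $r=1$ returns $\beta_4=-g-6g^2+8g^3+\cdots$ and
$\beta_{22}=2g^3+\cdots$. For $g>0$, the solution of (\ref{Aq}) stays in $[0,1]^2$
and has a positive Jacobian. It exists for all $r$, and these couplings vanish as
$r\to0$.

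For $g<0$, put $\mu=-g(A+q)$ and $\kappa=-gq$. Then (\ref{Aq}) reads
\[
2\kappa^2=(g_c-g)+3\big(\mu-\tfrac16\big)^2,\qquad
-gr=\kappa(1-4\mu+3\kappa),\qquad g_c=-\tfrac1{12}.
\]
The critical trajectory is the straight line $\mu=\frac16-\sqrt{2/3}\,\kappa$. It
reaches $r=0$ at $A=2$, $q=0$, so that
\begin{equation}
g_4(r)=-\tfrac14r+O(r^2),\qquad g_{22}(r)=-\tfrac7{16}r^2+O(r^3)\qquad(g=g_c).
\label{crit}
\end{equation}
For $g$ slightly below $g_c$, $r$ has a positive minimum along the curve, at
$\mu=\frac16+O(g_c-g)$. The trajectory ends there in a branch point,
\begin{equation}
r_*\simeq\sqrt{8(g_c-g)} .\label{rstar}
\end{equation}
Neither (\ref{crit}) nor (\ref{rstar}) agrees with the conjecture. We now show
that this is not special to $c=0$.

\section{Any $c$: the technique}

Consider finitely many hermitian matrices $\Phi_a$ with the action
\begin{equation}
S_N=N\tr\Big[\tfrac12\sum K_{aa'}\Phi_a\Phi_{a'}
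+\tfrac g4\sum U_{a_1a_2a_3a_4}\Phi_{a_1}\Phi_{a_2}\Phi_{a_3}\Phi_{a_4}\Big].
\label{multi}
\end{equation}
We assume that $K$ is positive definite, that all entries of $P=K^{-1}$ are
positive, and that $U\ne0$ is cyclically symmetric with non-negative entries.
This includes pure gravity and any number of ferromagnetic Ising or Potts spins
per vertex, so $c$ can be arbitrarily large. We set $x=-g$, and take $x>0$ in this
section. The signs $\lesssim$ and $\asymp$ hide positive constants that may depend
on $K$, $U$ and the coupling considered, but not on $r$, $x$ or the diagram.

\subsection*{Diagrams}

In (\ref{def}) the propagator of $\Phi'$ is the usual one, except that it vanishes
when both indices are at most $n$. Thus $S_n$ is a sum over connected ribbon
diagrams $D$ with external legs $\phi$. Call a face \emph{open} if it contains
legs, and \emph{inner} if its index is at most $n$. An open face is inner and
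produces one trace. The index sum in any other face gives $N$ times an average in
which the face is inner with probability $r$. The usual weight of $D$ is
therefore multiplied by
\[
\pi_r(D)=\text{probability that no edge has an inner face on both sides}.
\]
This is a hard-core gas on the faces, whose description by a block matrix appears
in \cite{DF}. Note that $\pi_r$ increases as $r$ decreases.

Let $k=(k_1,\dots,k_\ell)$ be positive even integers with sum $|k|$. Define
\[
\Gamma_k(r,x)=\sum_Dx^{V(D)}\,w(D)\,\pi_r(D).
\]
The sum runs over planar diagrams with $\ell$ ordered open faces, the $i$th having
$k_i$ legs, one of them marked. $V(D)$ is the number of vertices, and $w(D)$ is the
product of the factors $U$ and $P$, summed over the labels $a$ of all half-edges.
Up to a factor $-N^{2-\ell}/(\ell!\prod k_i)$, the coefficients in $S_n$ of the
products of traces of lengths $k_i$ form a tensor with non-negative entries whose
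sum is $\Gamma_k$.

For $k=(2)$ this tensor is a symmetric matrix $\Sigma$, and the kinetic term is
$Z=K-\Sigma$. We rescale the fields by $\sqrt r\,Z^{-1/2}$ and extract
$n^{2-\ell}$ in place of $N^{2-\ell}$. Let $G_k(r)$ be the sum of the absolute
values of the rescaled entries. For one matrix, $G_{(4)}=|g_4(r)|$ and
$G_{(2,2)}=2|g_{22}(r)|$. As long as $Z$ and $Z^{-1}$ are bounded,
\begin{equation}
G_k(r)\asymp r^{\ell-2+|k|/2}\,\Gamma_k(r,x).\label{G}
\end{equation}

We will often use the following remark. Since $P$ has positive entries and
$U\ne0$, adding a vertex, adding an edge or cutting an edge multiplies $w$ by a
factor between two positive constants.

\subsection*{The critical point}

Let $m_V$ be the total weight $w$ of the planar vacuum diagrams with $V\ge1$
vertices and a root, that is, a marked half-edge. Put
\[
\chi_\ell(x)=\sum_VV^{\ell-1}m_Vx^V .
\]
Up to a constant factor this is $(x\partial_x)^\ell$ of the planar free energy.
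Its radius of convergence is $x_c=-g_c$. It is positive because the number of
diagrams and their weights grow at most exponentially.

We first show that $\chi_1(x_c)$ is finite, by a gluing argument of the type used
in \cite{DFJ}. Cut the root edges of two vacuum diagrams and attach the two pairs
of ends to a new root vertex. The two diagrams can be recovered from the result,
so $\chi_1\gtrsim x\chi_1^2$. Hence $\chi_1(x)\lesssim1/x$ for $x<x_c$. It follows
that $x_c$ is finite and that
\begin{equation}
\chi_1(x_c)<\infty.\label{finite}
\end{equation}

Next, $\Sigma_0=\Sigma(0,x_c)$ sums the \emph{proper} two-leg diagrams, those in
which no edge has the open face on both sides. Different chains of proper diagrams
close up into different rooted vacuum diagrams. By (\ref{finite}),
$\sum_j(P\Sigma_0)^j$ converges, so $P\Sigma_0$ has spectral radius less than one.
The spectral radius is continuous, and monotone on non-negative matrices. Moreover
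$P\Sigma$ is similar to the symmetric matrix $P^{1/2}\Sigma P^{1/2}$. So there is
an $\epsilon>0$ such that
\begin{equation}
|\Sigma_{aa'}|\le(\Sigma_0)_{aa'}+\epsilon\ \text{ for all }a,a'
\quad\Longrightarrow\quad\epsilon K\le Z\le2K .\label{Z}
\end{equation}

\subsection*{Sunsets}

A \emph{sunset} is a pair of vertices joined by three edges that bound two faces
of length two. Let $\nu(M)$ be the number of sunsets in a vacuum diagram $M$ with
$V\ge3$. Different sunsets have no common vertex: otherwise they would share an
edge, and their two vertices would form the whole diagram.

We need to know that $\nu$ is almost always of order $V$. The argument is that of
the pattern theorems of \cite{Kesten,BGR}. Let $m_V^-$ be the part of $m_V$ with
$\nu\le\delta V$, where $0<\delta\le1$ will be fixed shortly. In such a diagram
choose $j$ of the $2V$ edges and insert a sunset in each. This multiplies the
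weight by at least $\theta^j$, for a constant $\theta>0$, and creates no other
sunsets. The original diagram and the chosen edges are recovered once we know
which sunsets were inserted. Therefore
\[
m_V^-\binom{2V}{j}\theta^j\le2^{\delta V+j}\,m_{V+2j}
\le2^{\delta V+j}\,\chi_1(x_c)\,x_c^{-V-2j}.
\]
Take $j=\lceil\delta V\rceil$ and $V\ge1/\delta$, so that
$\binom{2V}{j}\ge\delta^{-j}$. Then
$m_V^-x_c^V\le\chi_1(x_c)(4\delta/\theta x_c^2)^j$. We fix
$\delta\le\theta x_c^2/8$ and obtain
\begin{equation}
m_V^-\,x_c^V\lesssim2^{-\delta V}.\label{rare}
\end{equation}

\subsection*{Upper bound}

Let $x_c/2\le x\le x_1=2^{\delta/2}x_c$. In the $i$th open face of $D$, attach the
legs, starting from the marked one, to a fixed planar tree with $k_i$ leaves and
$k_i/2-1$ quartic vertices. For $k_i=2$ the tree is a single edge. This gives a
vacuum diagram $M$ with $w(M)\asymp w(D)$ and $\ell$ marked half-edges, the first
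of which we take as the root. These data determine $D$. So a rooted $M$ with $V$
vertices arises from at most $(4V)^{\ell-1}$ diagrams.

All but a bounded number of the sunsets of $M$ contain no new edge. Each of these
gives two adjacent faces of $D$ that are not open, and the pairs are disjoint. The
two faces of a pair cannot both be inner, so $\pi_r(D)\lesssim e^{-r^2\nu(M)}$.
Separating the diagrams with $\nu\le\delta V$ from the others,
\begin{equation}
\Gamma_k(r,x)\lesssim1+\sum_{V\ge3}V^{\ell-1}x^V
\big(m_Ve^{-\delta r^2V}+m_V^-\big).\label{termwise}
\end{equation}
By (\ref{rare}) the terms with $m_V^-$ have a bounded sum. The first term of
$\chi_\ell$ absorbs the constants, and we get
\begin{equation}
\Gamma_k(r,x)\lesssim\chi_\ell\big(xe^{-\delta r^2}\big)\qquad(0\le r\le1).
\label{upper}
\end{equation}

\subsection*{Lower bound}

Let $x\ge x_c/2$. In a rooted vacuum diagram $M$ with $V\ge\ell$ vertices, choose
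$\ell$ different oriented edges, the first being the root edge. There are at least
$V^{\ell-1}$ choices. On the $i$th edge insert a vertex carrying a loop on its
left. Along the loop put $k_i/2$ more vertices, each with two legs pointing inside,
and mark the first leg. The insides of the loops are the open faces of a diagram
$D$ with $w(D)\asymp w(M)$. From $D$ we recover $M$ and the choices.

The other faces of $D$ are those of $M$. The hard-core condition is the
intersection of $2V+\ell$ events:
\begin{itemize}
\item For each edge of $M$, its two faces are not both inner. These faces are
different, because a graph with even degrees has no bridge. The probability is
$1-r^2$.
\item For each loop, the face that surrounds it is not inner. The probability is
$1-r$.
\end{itemize}
Harris' inequality \cite{Harris} states that, for independent variables, the
probability of an intersection of decreasing events is at least the product of
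their probabilities. Thus $\pi_r(D)\ge(1-r)^\ell(1-r^2)^{2V}$. Now sum over $M$. The
missing terms with $V<\ell$ are bounded by a multiple of the term $V=\ell$, so
\begin{equation}
\Gamma_k(r,x)\gtrsim\chi_\ell\big(x(1-r^2)^2\big)\qquad(0\le r\le\tfrac12).
\label{lower}
\end{equation}

\section{Any $c$: results}

By (\ref{upper}) and (\ref{lower}), the couplings at scale $r$ behave like
derivatives of the full free energy, taken at a value of $x$ lowered by an amount
of order $r^2$. We say that the flow \emph{exists} at $r$ if all the sums
$\Gamma_k$ converge and $Z$ is positive definite. Let $r_*$ be the infimum of the
$r_0$ such that it exists on $[r_0,1]$.

\paragraph{Up to the critical point.}
Let $|x|\le x_c$. Every entry of every tensor is bounded in absolute value by the
same entry at $x_c$. So (\ref{Z}) applies, and (\ref{upper}) shows that the flow
exists for all $r>0$. From (\ref{G}) and (\ref{upper}),
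\[
G_k(r)\lesssim r^{|k|/2-\ell}\sum_V(r^2V)^{\ell-1}e^{-\delta r^2V}\,m_Vx_c^V .
\]
The function $y^{\ell-1}e^{-\delta y}$ is bounded, and $\sum m_Vx_c^V$ is finite.
If $\ell\ge2$, the sum tends to zero by dominated convergence, while
$|k|/2\ge\ell$. If $\ell=1$, the sum is bounded and $|k|/2-\ell\ge1$ for $k\ne(2)$.
In both cases $G_k(r)\to0$.

\paragraph{Beyond the critical point.}
Let $x>x_c$. By (\ref{lower}) the sums diverge when $r\le\frac12$ and
$x(1-r^2)^2>x_c$. Hence $r_*>0$, and $r_*\gtrsim(x-x_c)^{1/2}$ near $x_c$.

By (\ref{upper}) they converge when $x\le x_1$ and $xe^{-\delta r^2}<x_c$. In this
region the terms of (\ref{termwise}) for $k=(2)$ are bounded by a multiple of the
summable sequence $m_Vx_c^V+2^{-\delta V/2}$. Large diagrams therefore contribute
less than $\epsilon/2$ to $\Sigma$, uniformly. When $x$ is close to $x_c$, the
finitely many others exceed their contribution to $\Sigma_0$ by less than
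$\epsilon/2$. So (\ref{Z}) applies, and $r_*\lesssim(x-x_c)^{1/2}$.

\paragraph{At the critical point.}
Take $x=x_c$, $k=(2,\dots,2)$ with $\ell\ge2$ entries, and $r\le\frac12$. Then
(\ref{G}), (\ref{upper}) and (\ref{lower}) give
\[
\chi_\ell\big(x_c(1-r^2)^2\big)\;\lesssim\;r^{2-2\ell}\,G_{(2,\dots,2)}(r)
\;\lesssim\;\chi_\ell\big(x_ce^{-\delta r^2}\big).
\]
Both arguments of $\chi_\ell$ lie at a distance of order $r^2$ from $x_c$. We have
proved our main result.

\begin{result}
For every model (\ref{multi}), the planar flow in the even sector has the
following properties.
\begin{enumerate}
\item[(i)] If $|g|\le|g_c|$, including $g=g_c$, it exists for all $r>0$ and every
interaction coupling tends to zero as $r\to0$.
\item[(ii)] If $g<g_c$, it stops at some $r_*>0$, and
$r_*\asymp(g_c-g)^{1/2}$ as $g\to g_c$.
\item[(iii)] For $\ell\ge2$, the scaling law
$\chi_\ell(x)\asymp(x_c-x)^{2-\gamma_0-\ell}$ holds as $x\uparrow x_c$ if and only
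if, on the critical trajectory, the coupling of $\ell$ quadratic traces obeys
\begin{equation}
G_{(2,\dots,2)}(r)\asymp r^{\,2-2\gamma_0}\qquad(r\to0).\label{gamma}
\end{equation}
\end{enumerate}
\end{result}

For pure gravity $m_V=2\cdot3^V(2V)!/[V!\,(V+2)!]\asymp12^VV^{-5/2}$ \cite{Tutte}.
So the coupling of $(\tr\phi^2)^\ell$ decays like $r^3$ for every $\ell\ge3$. The
exponent in (ii) agrees with (\ref{rstar}), which was derived independently.

\paragraph{Fixed points.}
One might still hope that the fixed point of \cite{Ayala} approximates an exact one
that the quartic model fails to reach. All its couplings are negative. Consider
then any one-matrix action made of even traces and their products, with $g_4<0$ and
all other interaction couplings $\le0$. Suppose that its flow exists for all $r>0$.

The leading diagrams are now planar pieces joined in a tree by multi-trace
vertices. Their weights are still non-negative and are multiplied by $\pi_r(D)$.
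Since $Z=1-\Sigma>0$, the sum $\Sigma_0=\lim_{r\to0}\Sigma$ of the proper two-leg
diagrams is at most one.

Take a quartic vertex with two adjacent legs, either of which may be the marked
one. Join its other two half-edges through a chain of proper diagrams. The result
is proper, so $\Sigma_0\ge2|g_4|\sum_{j\ge0}\Sigma_0^j$. Hence
$Z\ge1-\Sigma_0\ge2|g_4|$.

Next, take a diagram contributing to $\Gamma_{(4)}$ at $r=0$. Attach a quartic
vertex to its three unmarked legs, and mark the fourth half-edge of that vertex.
This gives a proper two-leg diagram, from which the original one can be recovered.
So $|g_4|\,\Gamma_{(4)}\le\Sigma_0\le1$ for all $r$. Since
$|g_4(r)|=r\,\Gamma_{(4)}/Z^2$, we arrive at the following.

\begin{result}
For such an action, with bare quartic coupling $g_4$, the running coupling obeys
$|g_4(r)|\le r/(4|g_4|^3)$. In particular, no action with $g_4<0$ and all other
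interaction couplings $\le0$ is left invariant by the planar transformation.
\end{result}

\section{Discussion and conclusions}

Table~\ref{tab} compares the successive orders with the exact flow. The polynomials
of \cite{Ayala} are the correct first terms of (\ref{beta}). Their non-trivial zero,
however, does not approximate a fixed point that governs pure gravity, since the
critical trajectory ends at the Gaussian point. The exact flow does locate $g_c$: it
is the last coupling for which the flow exists at all scales.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
 & $g_4$ at the end of the critical flow & exponent of $r_*$\\ \hline
Lowest order \cite{BZ,Ayala} & $-1/6$ & $1$\\
Next order \cite{Ayala} & $-0.101$ & $1/1.217$\\
Conjecture \cite{BZ} & non-trivial fixed point & $5/4$\\
All orders & $0$ & $1/2$\\ \hline
\end{tabular}
\caption{The flow of the quartic model for $c=0$. The last row also holds for the
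even sector of every model (\ref{multi}).}
\label{tab}
\end{table}

A critical model can approach the Gaussian point because the convergence holds
coupling by coupling, and the singularity is carried by terms with many traces. Just
short of $g_c$, the coupling of $(\tr\phi^2)^\ell$ decays like $r^{2\ell-2}$, as power
counting predicts. At $g_c$ all those with $\ell>2-\gamma_0$ decay like the same power
$r^{2-2\gamma_0}$. For pure gravity this starts at three traces, which the calculation
of \cite{Ayala} does not include.

Our statements concern the transformation of \cite{BZ} and \cite{Ayala}, with a linear
rescaling of the field, in the planar limit. Results 3 and 4 concern the even sector and
non-negative weights. They do not conflict with \cite{HINS,BD}, where nonlinear changes
of variables are added at each step, and they do not cover the smooth cutoffs of
\cite{EK,LO}. For the models (\ref{multi}), they show that some such modification is
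necessary if $\gamma_0$ is to be the eigenvalue data of a non-trivial fixed point. We
have not computed $\gamma_0$ for $c>1$. Eq.~(\ref{gamma}) identifies the quantity in the
unmodified flow that determines it, on both sides of $c=1$.

\end{document}
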